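# Density patches without commutators: a short proof of the Liao–Zhang theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liao and Zhang proved that the $W^{k+2,p}$ regularity of a density patch persists for all time under the two-dimensional inhomogeneous Navier–Stokes flow. We give a short, self-contained proof that treats all $k$ at once. The Lagrangian velocity depends analytically on the initial velocity and on the labelling of the particles. Sliding the labels along the boundary does not change the density, so tangential regularity follows from the chain rule. The same argument shows that real-analytic patches stay real-analytic, with no smallness assumption on the density jump.

## 1. Introduction

Consider, on $\mathbb R^2$,

$$
\rho_t+\operatorname{div}(\rho v)=0,\qquad (\rho v)_t+\operatorname{div}(\rho v\otimes v)-\Delta v+\nabla\pi=0,\qquad \operatorname{div}v=0. \tag{1}
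$$

Let $W^{\sigma,p}$ be the Bessel potential space, with norm $\|\cdot\|_{\sigma,p}$, and put

$$E_T=L^r(0,T;W^{2,p})\cap W^{1,r}(0,T;L^p).$$

A *solution* on $[0,T]$ is a distributional solution with $\rho\in L^\infty$ and $v\in E_T$. For $1<r<2$ this class contains the solutions considered in [LZ1].

As in [LZ1], a bounded domain $\Omega$ is a *$W^{k+2,p}$ domain* if $\partial\Omega=f^{-1}(0)$ for some $f\in W^{k+2,p}(\mathbb R^2)$ with $\nabla f\neq0$ on $\partial\Omega$. For a divergence-free field $X$ we write $\partial_Xg=X\cdot\nabla g=\operatorname{div}(gX)$.

**Theorem 1.** *Let $2<p<4$, $0<\varepsilon<1$ and $1<r<2/(1+\varepsilon)$. There is $\eta_0=\eta_0(p,r)>0$ with the following property. Let $k\ge1$, let $\Omega_0$ be a bounded, simply connected $W^{k+2,p}$ domain with defining function $f_0$, and put $X=\nabla^\perp f_0$. Suppose that*

$$\rho_0=(1-\eta)\mathbf 1_{\Omega_0}+\mathbf 1_{\Omega_0^c},\quad |\eta|\le\eta_0,\qquad v_0=\nabla^\perp\Delta^{-1}\omega_0,$$

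$$\omega_0\in L^1\cap L^p,\qquad \partial_X^\ell\omega_0\in W^{-\varepsilon,p}\quad(1\le \ell\le k).$$

*Then (1) has a unique global solution, and $\rho(t)=(1-\eta)\mathbf 1_{\Omega(t)}+\mathbf 1_{\Omega(t)^c}$, where $\Omega(t)$ is a bounded, simply connected $W^{k+2,p}$ domain. Moreover, if $\psi$ is the flow of $v$, then $\partial_X^\ell(v\circ\psi)\in E_T$ for all $\ell\le k$ and $T<\infty$.*

This contains the main theorem of Liao and Zhang [LZ1, Theorem 1.1], which assumes $\partial_X^\ell\omega_0\in W^{-\ell\varepsilon/k,p}\subset W^{-\varepsilon,p}$. The threshold $\eta_0$ depends neither on $k$ nor on the data.

### Previous results

The problem comes from Lions [Li, p. 34].

* The proof in [LZ1] follows Chemin's vector-field method for vortex patches. It commutes powers of a transported tangent field through (1) and estimates the velocity, the pressure and the field by induction on the order. It handles the initial data with a paradifferential calculus of striated Sobolev spaces.
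* Liao and Zhang [LZ2] then allowed any two positive densities, for finite-energy velocities with striated Besov regularity. They combine the vector-field induction with time-weighted energy estimates. Liao and Liu [LL] treated three dimensions.
* Danchin and X. Zhang [DZ] propagated $C^{1,\gamma}$ regularity. Gancedo and García-Juárez [GG] propagated $C^{1,\gamma}$, $W^{2,\infty}$ and $C^{2,\gamma}$ regularity for any two positive densities, by a bootstrap with a separate argument at each level.
* With vacuum, $C^{1,\gamma}$ regularity is propagated in [DM3, HSWZ], and Lipschitz and $C^{1,\gamma}$ regularity at the critical level in [ŠV].

All the proofs I know that reach every $k$ use the commutator induction.

### What is new

The proof below has no such induction. We never differentiate (1) along a vector field. We need no paradifferential calculus, no higher-order pressure estimate, and no approximation of the striated data. **None of our estimates for the evolution equation involves $k$.**

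The mechanism is one identity. Let $U(h,a)$ be the Lagrangian velocity when the particle with label $y$ has density $\rho_0(y)$ and starts at $y+h(y)$ with velocity $a(y)$. For short times $U$ is the fixed point of a polynomial contraction, so it is analytic in $(h,a)$. The flow $\phi_s$ of $X$ preserves both area and $\rho_0$, so it merely relabels the same fluid. Hence $u=v\circ\psi$ satisfies

$$u\circ\phi_s=U(\phi_s-\mathrm{id},\,v_0\circ\phi_s). \tag{2}$$

The right side is $C^k$ in $s$, and the $s$-derivatives of the left side are the tangential derivatives of $u$.

Section 7, which is not needed for Theorem 1, applies the argument to real-analytic patches with any two positive densities. I have not found that result in the literature.

The ingredients have a history. Solving (1) by contraction in Lagrangian coordinates follows Danchin and Mucha [DM1, DM2]. Deducing regularity from a symmetry and smooth dependence goes back to Ebin and Marsden [EM] and to Angenent's parameter trick [An], which is used for interfaces with surface tension in [PS1]. Section 4 is a shorter version of the energy argument in [LZ1, §4]. No result of these papers is assumed.

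## 2. Standard tools

We use the following textbook facts; see [BCD, PS2, Tr]. Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. Riesz transforms are bounded on every $W^{\sigma,q}$, $1<q<\infty$. A field in $L^p$ is a gradient if and only if $\mathbb P$ annihilates it.

**Products.** Since $p>2$, $W^{1,p}\subset L^\infty$ is an algebra. By the Hölder and Sobolev inequalities its elements are multipliers of $L^{p'}$ and $W^{1,p'}$. Interpolation and duality give

$$\|mg\|_{-\varepsilon,p}\le C\|m\|_{1,p}\|g\|_{-\varepsilon,p}. \tag{3}$$

**The heat equation.** If $u_t-\Delta u=g$ and $u(0)=0$, then $u_t$ and $D^2u$ are bounded by $g$ in $L^r_tL^q_x$, for $1<r,q<\infty$ (maximal regularity). The space of initial values of $E_T$ is $Y=B^{2-2/r}_{p,r}$, and $E_T\subset C([0,T];Y)$. Our choice of $r$ gives $W^{1-\varepsilon,p}\subset Y\subset L^p$. We use the norm

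$$\|u\|_{E_T}=\|u\|_{L^rW^{2,p}}+\|u_t\|_{L^rL^p}+\sup_{t\le T}\|u(t)\|_Y .$$

Then $u\mapsto(u(0),u_t-\Delta u)$ is an isomorphism from $E_T$ onto $Y\times L^rL^p$, with inverse bounded uniformly for $T\le1$. Put

$$L_\rho u=u_t-\Delta u+\mathbb P\big((\rho-1)u_t\big).$$

A Neumann series gives $\eta_0\in(0,\frac12)$ and $K$, depending only on $p$ and $r$, such that the following holds for $|\eta|\le\eta_0$.

> **(MR)** For $T\le1$ and every measurable $\rho(t,x)$ with values in $\{1,1-\eta\}$, the map $u\mapsto(u(0),L_\rho u)$ is an isomorphism from $E_T$ onto $Y\times L^rL^p$, and
> $$\|u\|_{E_T}\le K\big(\|u(0)\|_Y+\|L_\rho u\|_{L^rL^p}\big).$$

This is the only place where $\eta$ has to be small.

**Interpolation.** With $\frac1b=\frac1p-\frac14$,

$$\|Dg\|_{L^\infty}\le C\|g\|_{L^p}^{\frac12-\frac1p}\|g\|_{2,p}^{\frac12+\frac1p},\qquad \|Dg\|_{L^b}\le C\|g\|_Y^{\frac r4}\|g\|_{2,p}^{1-\frac r4}. \tag{4}$$

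The first is the Gagliardo–Nirenberg inequality. The second follows from $B^{3/2}_{p,1}\subset W^{1,b}$ and $\frac32=\frac r4(2-\frac2r)+2(1-\frac r4)$.

**Changes of variable.** Let $\mathcal G$ be the group of $C^1$ diffeomorphisms $\phi$ of $\mathbb R^2$ with $\det D\phi=1$ and $\phi-\mathrm{id}\in W^{2,p}$. Give it the $W^{2,p}$ topology.

> **(C)** On $W^{\sigma,p}$ for $|\sigma|\le2$, on $Y$ and on $E_T$, the operator $g\mapsto g\circ\phi$ is bounded, locally uniformly in $\phi\in\mathcal G$. For fixed $g$, the map $\phi\mapsto g\circ\phi$ is continuous.

Indeed, boundedness on $L^q$ and $W^{2,q}$ for $q=p,p'$ follows from the chain rule and the multiplier property above. The other cases follow by duality and interpolation. Continuity is clear for test functions and extends by density.

A divergence-free $v\in L^rW^{2,p}\cap L^\infty L^p$ has a flow $\psi\in C([0,T];\mathcal G)$. This follows from Gronwall's lemma applied to $\|D\psi\|_{L^\infty}$ and $\|D^2\psi\|_{L^p}$. Its *Lagrangian velocity* $u=v\circ\psi$ satisfies $u_t=(v_t+v\cdot\nabla v)\circ\psi$. Since $v\cdot\nabla v\in L^rL^p$, we have $u\in E_T$ if and only if $v\in E_T$. As $Dv\in L^1L^\infty$, the transport equation is uniquely solved by characteristics. So in our class (1) is equivalent to

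$$\rho\circ\psi=\rho_0,\qquad \mathbb P\big(\rho(v_t+v\cdot\nabla v)-\Delta v\big)=0,\qquad\operatorname{div}v=0. \tag{5}$$

**The initial velocity.** The Biot–Savart kernel lies in $L^1+L^p$. The Young and Calderón–Zygmund inequalities therefore give, for $\omega_0\in L^1\cap L^p$,

$$v_0\in W^{1,p},\qquad \nabla v_0\in L^2. \tag{6}$$

## 3. Local solutions and analytic dependence

In this section $\rho_0$ is any measurable function with values in $\{1,1-\eta\}$. For arbitrary vector fields $h\in W^{2,p}$ and $u\in E_T$, set

$$\Psi(t)=\mathrm{id}+h+\int_0^tu\,dt',\qquad F=D\Psi,\qquad A=\operatorname{adj}F,\qquad \Delta_Au=\operatorname{div}(AA^{\mathsf T}\nabla u),$$

where $\Delta_A$ acts componentwise. In two dimensions the adjugate is linear in $F$. Piola's identity gives

$$\operatorname{div}(Au)=\operatorname{tr}(A\,Du)=\partial_t\det F. \tag{7}$$

We encode the momentum equation and the divergence constraint in one expression:

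$$\mathcal N(h,u)=\mathbb P\big[F^{\mathsf T}(\rho_0u_t-\Delta_Au)\big]+(\partial_t-\Delta)\,\mathbb Q(Au).$$

**Lemma 2.**

(a) *Let $u$ be the Lagrangian velocity of a solution with initial density $\rho_0$. If $\phi\in\mathcal G$ and $\rho_0\circ\phi=\rho_0$, then $\mathcal N(\phi-\mathrm{id},u\circ\phi)=0$.*

(b) *If $\mathcal N(0,u)=0$, $\operatorname{div}u(0)=0$ and $|F-I|\le\frac12$, then $u$ is the Lagrangian velocity of a solution with data $(\rho_0,u(0))$.*

*Proof.* Suppose that $\Psi(t)\in\mathcal G$ and $\Psi_t=v\circ\Psi$. Then $A=F^{-1}$, and the chain rule and Piola's identity give

$$
\begin{aligned}
(v_t+v\cdot\nabla v)\circ\Psi&=\Psi_{tt},&\qquad(\Delta v)\circ\Psi&=\Delta_A\Psi_t,\\
(\operatorname{div}v)\circ\Psi&=\operatorname{div}(A\Psi_t),& F^{\mathsf T}(\nabla\pi\circ\Psi)&=\nabla(\pi\circ\Psi).
\end{aligned}\tag{8}
$$

By the last formula, a field $g$ is a gradient if and only if $F^{\mathsf T}(g\circ\Psi)$ is one.

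(a) The map $\Psi$ associated with $(\phi-\mathrm{id},u\circ\phi)$ is $\psi\circ\phi$. It satisfies $\Psi_t=v\circ\Psi$ and $\rho\circ\Psi=\rho_0\circ\phi=\rho_0$. By (5) and (8), both terms of $\mathcal N$ vanish.

(b) Applying $\mathbb Q$ to $\mathcal N=0$ shows that $\mathbb Q(Au)\in C([0,T];L^p)$ solves the heat equation with zero initial value. Hence it vanishes, and (7) gives $\det F=1$. Since $|F-I|\le\frac12$, we have $\Psi(t)\in\mathcal G$. By (8), the pair $v=u\circ\Psi^{-1}$, $\rho=\rho_0\circ\Psi^{-1}$ satisfies (5). ∎

**Proposition 3.** *For every $R>0$ there are $\tau,\delta\in(0,1]$, independent of $\rho_0$, with the following property. If $T\le\tau$, $\|h\|_{2,p}<\delta$ and $\|a\|_Y<R$, then the problem*

$$\mathcal N(h,u)=0,\qquad u(0)=a,\qquad \|u\|_{E_T}<2KR$$

*has exactly one solution $u=U(h,a)$. It satisfies $|F-I|\le\frac12$, and the map $U$ is real-analytic.*

*Proof.* Put $H=F-I$, so that $A-I=\operatorname{adj}H$. By Hölder's inequality in time,

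$$\|H\|_{L^\infty W^{1,p}}\le C\big(\|h\|_{2,p}+T^{1-\frac1r}\|u\|_{E_T}\big). \tag{9}$$

Using (7) and $\Delta\mathbb Q=\nabla\operatorname{div}$, we find $\mathcal N(h,u)=L_{\rho_0}u+\mathcal M(h,u)$, where

$$
\begin{aligned}
\mathcal M(h,u)={}&\mathbb P\big[H^{\mathsf T}(\rho_0u_t-\Delta_Au)-\operatorname{div}((AA^{\mathsf T}-I)\nabla u)\big]\\
&+\mathbb Q\big[(A-I)u_t\big]-\nabla\operatorname{tr}\big((A-I)Du\big)+\mathbb Q\big[(\operatorname{adj}Du)\,u\big].
\end{aligned}
$$

Every term except the last is a sum of multilinear expressions with one factor $u$ and between one and three factors $H$. Since $W^{1,p}\subset L^\infty$ is an algebra, the $L^rL^p$ norm of each is bounded by the product of the norms $\|u\|_{E_T}$ and $\|H\|_{L^\infty W^{1,p}}$ of its factors, uniformly in $T$. For the last term, (4) gives the bilinear bound

$$\|(\operatorname{adj}Du)\,\bar u\|_{L^rL^p}\le C\|Du\|_{L^rL^\infty}\|\bar u\|_{L^\infty L^p}\le CT^{\frac1r(\frac12-\frac1p)}\|u\|_{E_T}\|\bar u\|_{E_T}.$$

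So $\mathcal M:W^{2,p}\times E_T\to L^rL^p$ is a continuous polynomial with $\mathcal M(h,0)=0$. By (9), there is $\alpha>0$ such that its derivative in $u$ satisfies

$$\|D_u\mathcal M(h,u)\|\le C_R(\delta+\tau^\alpha)\qquad\text{for }\ \|h\|_{2,p}<\delta,\quad \|u\|_{E_T}\le2KR,\quad T\le\tau .$$

Choose $\delta$ and $\tau$ so that this is at most $1/(2K)$ and so that (9) forces $|H|\le\frac12$.

Let $S$ be the inverse of the isomorphism in (MR) for $\rho=\rho_0$. Our problem reads

$$u=S\big(a,-\mathcal M(h,u)\big).$$

The right side is a $\frac12$-contraction that maps the closed ball of radius $2KR$ into its interior. So it has a unique fixed point. It is also a continuous polynomial in $(h,a,u)$, and the analytic implicit function theorem shows that the fixed point is analytic in $(h,a)$. ∎

By Lemma 2(b), a divergence-free $v_0$ with $\|v_0\|_Y<R$ generates a solution on $[0,\tau]$, with Lagrangian velocity $U(0,v_0)$.

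Solutions are unique. Given two with the same data, take $R>\|v_0\|_Y$ so large that both Lagrangian velocities have norm less than $2KR$. By Lemma 2(a) with $\phi=\mathrm{id}$ and Proposition 3, they agree for a short time. The same argument applies at any time up to which they agree, so by continuity they agree throughout.

Thus there is a unique maximal solution, on an interval $[0,T^*)$. If $T^*<\infty$, then $\|v(t)\|_Y$ is unbounded.

## 4. Global existence

**Proposition 4.** *If $\rho_0$ is a bounded patch and the divergence-free field $v_0$ satisfies (6), then $T^*=\infty$.*

*Proof.* Suppose that $T^*<\infty$. The energy of $v$ may be infinite, so we work with $w=v-v_0$.

*Step 1: $w$ has finite energy.* By (5),

$$v_t-\Delta v=\mathbb Pg,\qquad g=(1-\rho)v_t-\rho\,v\cdot\nabla v .$$

Let $\frac1q=\frac12-\frac1p$. Then $q>p$, so $W^{1,p}\subset L^q$ and

$$\|g\|_{L^2}\le\|1-\rho_0\|_{L^q}\|v_t\|_{L^p}+C\|v\|_{L^p}\|v\|_{2,p}.$$

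Hence $g\in L^r(0,T;L^2)$ for $T<T^*$. Also $\|\Delta e^{t\Delta}v_0\|_{L^2}\le Ct^{-1/2}\|\nabla v_0\|_{L^2}$, which lies in $L^r(0,T)$ because $r<2$. Maximal regularity in $L^rL^2$ shows that $v_t$ and $\Delta v$, and hence $\nabla\pi$, lie in $L^r(0,T;L^2)$. So $w\in W^{1,r}(0,T;L^2)$. Since $\Delta w=\Delta v-\Delta v_0\in L^rH^{-1}$, we also have $w\in L^rH^1$.

*Step 2: the energy estimate.* We have $\int\rho|w|^2=\int\rho_0|w\circ\psi|^2$ and

$$\rho_0\,\partial_t(w\circ\psi)=(\Delta v-\nabla\pi-\rho\,v\cdot\nabla v_0)\circ\psi\in L^r(0,T;L^2).$$

Therefore, for almost every $t$,

$$
\begin{aligned}
\frac12\frac d{dt}\int\rho|w|^2+\|\nabla w\|_{L^2}^2&=-\int\nabla v_0:\nabla w-\int\rho\,\big((w+v_0)\cdot\nabla v_0\big)\cdot w\\
&\le C\|\nabla v_0\|_{L^2}\big(\|\nabla w\|_{L^2}+\|w\|_{L^4}^2+\|v_0\|_{L^\infty}\|w\|_{L^2}\big).
\end{aligned}
$$

By Ladyzhenskaya's inequality $\|w\|_{L^4}^2\le C\|w\|_{L^2}\|\nabla w\|_{L^2}$, the right side is at most $\frac12\|\nabla w\|_{L^2}^2+C(1+\|w\|_{L^2}^2)$. Gronwall's lemma gives $w\in L^\infty L^2\cap L^2H^1$ on $(0,T^*)$, hence $w\in L^4L^4$. Since $v_0\in L^4$,

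$$\int_0^{T^*}\|v\|_{L^4}^4\,dt<\infty. \tag{10}$$

*Step 3: continuation.* By (4) and Young's inequality, for every $\lambda>0$,

$$\|v\cdot\nabla v\|_{L^p}\le\|v\|_{L^4}\|\nabla v\|_{L^b}\le\lambda\|v\|_{2,p}+C_\lambda\|v\|_{L^4}^{4/r}\|v\|_Y .$$

Let $t_0=\max(0,T^*-1)$. Apply (MR) on $[t_0,t]$, $t<T^*$, to the equation $L_\rho v=-\mathbb P(\rho\,v\cdot\nabla v)$. For small $\lambda$ the term $\lambda\|v\|_{2,p}$ is absorbed, and we get

$$\|v(t)\|_Y^r\le C\|v(t_0)\|_Y^r+C\int_{t_0}^t\|v\|_{L^4}^4\|v\|_Y^r\,dt'.$$

By (10) and Gronwall's lemma, $\|v(t)\|_Y$ stays bounded. This is a contradiction. ∎

## 5. Sliding the initial data

The field $X=\nabla^\perp f_0\in W^{k+1,p}$ is divergence-free, so its flow $\phi_s$ lies in $\mathcal G$. The flow preserves $f_0$. It therefore preserves the Jordan curve $\partial\Omega_0$ and its interior $\Omega_0$. Thus

$$\rho_0\circ\phi_s=\rho_0 .$$

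**Lemma 5.** *The curves $s\mapsto\phi_s-\mathrm{id}\in W^{2,p}$ and $s\mapsto\omega_0\circ\phi_s\in W^{-\varepsilon,p}$ are $C^k$.*

*Proof.* For a test function $g$,

$$g\circ\phi_s=g+\int_0^s(\partial_Xg)\circ\phi_{s'}\,ds'. \tag{11}$$

By (3) and (C), both sides are continuous in $g$ as maps from $W^{-\varepsilon,p}$ to $W^{-2,p}$. So (11) holds for all $g\in W^{-\varepsilon,p}$.

Let $Z$ be $W^{2,p}$ or $W^{-\varepsilon,p}$, and suppose that $g$ and $\partial_Xg$ lie in $Z$. By (C) the integrand in (11) is continuous in $Z$. So $s\mapsto g\circ\phi_s\in Z$ is $C^1$, with derivative $(\partial_Xg)\circ\phi_s$.

Applying this $k$ times proves the claim for $\omega_0$. For $\phi_s$, use $\partial_s\phi_s=X\circ\phi_s$ and the fact that $\partial_X^jX\in W^{k+1-j,p}\subset W^{2,p}$ for $j\le k-1$. ∎

**Lemma 6.** *The curve $s\mapsto a_s=v_0\circ\phi_s\in W^{1-\varepsilon,p}\subset Y$ is $C^k$ near $s=0$.*

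*Proof.* For matrix fields $G$ define

$$\mathcal RG=D\Delta^{-1}\big(\nabla\operatorname{tr}G+\nabla^\perp(G_{21}-G_{12})\big).$$

This is a combination of products of Riesz transforms. The identity $\Delta=\nabla\operatorname{div}+\nabla^\perp\operatorname{curl}$ says that $\mathcal R(Da)=Da$ for $a\in W^{1,p}$.

Put $G_s=Da_s$ and $A_s=\operatorname{adj}D\phi_s$. Then $G_sA_s=(Dv_0)\circ\phi_s$. Since $\operatorname{div}v_0=0$ and $\operatorname{curl}v_0=\omega_0$,

$$G_s-\mathcal R\big(G_s(I-A_s)\big)=\mathcal R(G_sA_s)=D\nabla^\perp\Delta^{-1}(\omega_0\circ\phi_s).$$

By Lemma 5, the right side is $C^k$ in $W^{-\varepsilon,p}$. By Lemma 5 and (3), the maps $G\mapsto G-\mathcal R(G(I-A_s))$ form a $C^k$ family of bounded operators on $W^{-\varepsilon,p}$, equal to the identity at $s=0$. Inverting them shows that $G_s$ is $C^k$ in $W^{-\varepsilon,p}$ near $0$.

By (11) and $X\circ\phi_s=(D\phi_s)X$, we have $a_s=v_0+\int_0^sG_{s'}X\,ds'$. So $a_s$ is also $C^k$ in $W^{-\varepsilon,p}$. The lemma follows because $\|a\|_{1-\varepsilon,p}\simeq\|a\|_{-\varepsilon,p}+\|Da\|_{-\varepsilon,p}$. ∎

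## 6. Proof of Theorem 1

Sections 3 and 4 give a unique global solution. Let $\psi$ be its flow and $u=v\circ\psi$. By (5), $\rho(t)$ is the patch of $\Omega(t)=\psi(t,\Omega_0)$, which is bounded and simply connected.

### Tangential regularity

Fix $T$. Take $R>\sup_{t\le T}\|v(t)\|_Y$, and let $\tau$ be given by Proposition 3. We claim that

$$s\mapsto u\circ\phi_s\in E_T\quad\text{is }C^k\text{ near }s=0. \tag{12}$$

We advance in time by steps of length $\tau$. Let $t_0<T$, write $\chi=\psi(t_0)\in\mathcal G$, and suppose that

$$s\mapsto\big(\chi\circ\phi_s-\chi,\ u(t_0)\circ\phi_s\big)\in W^{2,p}\times Y\quad\text{is }C^k\text{ near }0. \tag{13}$$

For $t_0=0$ this is Lemmas 5 and 6.

Restart the solution at time $t_0$, and let $U$ be the map of Proposition 3 for the density $\rho(t_0)$. The restarted solution has Lagrangian velocity

$$\tilde u=u(t_0+\cdot)\circ\chi^{-1}=U(0,v(t_0))\in E_\tau .$$

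The maps $\tilde\phi_s=\chi\circ\phi_s\circ\chi^{-1}\in\mathcal G$ preserve $\rho(t_0)$. The curve

$$s\mapsto\big(\tilde\phi_s-\mathrm{id},\ v(t_0)\circ\tilde\phi_s\big)$$

is the image of the curve (13) under the fixed bounded linear operator $g\mapsto g\circ\chi^{-1}$. So it is $C^k$ near $0$. In particular, by (C), $\|\tilde u\circ\tilde\phi_s\|_{E_\tau}<2KR$ for small $s$. Lemma 2(a) and the uniqueness in Proposition 3 now give the identity (2) at time $t_0$:

$$\tilde u\circ\tilde\phi_s=U\big(\tilde\phi_s-\mathrm{id},\ v(t_0)\circ\tilde\phi_s\big).$$

The right side is $C^k$ in $s$ because $U$ is analytic. Composing with $\chi$, we see that $s\mapsto u(t_0+\cdot)\circ\phi_s\in E_\tau$ is $C^k$ near $0$.

Evaluation at the final time is bounded from $E_\tau$ to $Y$, and integration in time is bounded from $E_\tau$ to $W^{2,p}$. So (13) holds at $t_0+\tau$. Finitely many steps prove (12).

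By the group law and (C), the $\ell$-th derivative of the curve (12) is $(\partial_X^\ell u)\circ\phi_s$. Hence $\partial_X^\ell u\in E_T$ for $\ell\le k$, and

$$\partial_X^\ell\psi=\partial_X^{\ell-1}X+\int_0^t\partial_X^\ell u\,dt'\ \in\ C([0,\infty);W^{2,p}),\qquad1\le\ell\le k. \tag{14}$$

### The boundary

It remains to convert (14) into a defining function. We use the trace theorem in two forms. Traces of $W^{1,p}$ functions on a $C^1$ curve lie in $B^{1-1/p}_{p,p}$. For $m\ge2$, the map $G\mapsto(G,\partial_2G)|_{x_2=0}$ sends $W^{m,p}(\mathbb R^2)$ onto $B^{m-1/p}_{p,p}\times B^{m-1-1/p}_{p,p}$.

Fix $t$ and $x_0\in\partial\Omega_0$. Then $\gamma_0(s)=\phi_s(x_0)$ and $\gamma=\psi(t)\circ\gamma_0$ are regular periodic parametrizations of $\partial\Omega_0$ and $\partial\Omega(t)$. By (14), $\gamma$ is $C^{k+1}$ and

$$\gamma^{(k+1)}=\big(\partial_X^{k+1}\psi(t)\big)\circ\gamma_0,\qquad\partial_X^{k+1}\psi(t)\in W^{1,p}.$$

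So $\gamma^{(k+1)}$ lies locally in $B^{1-1/p}_{p,p}$.

After a rotation, $\partial\Omega(t)$ is locally the graph of $g=\gamma_2\circ\gamma_1^{-1}$. The function $g^{(k+1)}\circ\gamma_1$ is affine in $\gamma^{(k+1)}$, with $C^1$ coefficients. Locally, $B^{1-1/p}_{p,p}$ is stable under $C^1$ multipliers and $C^1$ changes of variable. Hence $g$ lies locally in $B^{k+2-1/p}_{p,p}$.

Choose $G\in W^{k+2,p}\subset C^{k+1}$ such that, locally, $G(x_1,0)=g(x_1)$ and $\partial_2G(x_1,0)=1$. Near the graph, the equation $G(x_1,f(x))=x_2$ defines a $C^{k+1}$ function $f$ that vanishes exactly on the graph. Its gradient is

$$\nabla f(x)=\frac{(-\partial_1G,\,1)}{\partial_2G}\,\big(x_1,f(x)\big)\neq0 .$$

This is a local $W^{k+1,p}$ function composed with a $C^{k+1}$ diffeomorphism. So $f$ is locally $W^{k+2,p}$.

Cover $\partial\Omega(t)$ by finitely many such neighbourhoods, and choose each local function to be negative inside $\Omega(t)$. With a partition of unity, glue them to $-1$ in $\Omega(t)$ and to $e^{-|x|^2}$ outside its closure. The result lies in $W^{k+2,p}(\mathbb R^2)$ and vanishes exactly on $\partial\Omega(t)$. Its gradient there is nonzero, because all the local gradients point outward. Theorem 1 is proved. ∎

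## 7. A complement: analytic patches with any jump

**Theorem 7.** *Let $\eta<1$ be arbitrary, and let $\Omega_0$ be the interior of a regular real-analytic Jordan curve. Let $\omega_0\in L^1\cap L^{p_1}$ for some $p_1>2$. Suppose that near $\partial\Omega_0$ we have $\omega_0=g_1\mathbf 1_{\Omega_0}+g_2$, with $g_1,g_2$ real-analytic in a neighbourhood of $\partial\Omega_0$. Define $\rho_0$ and $v_0$ as in Theorem 1.*

*Then, for suitable $r<2<p$, (1) has a unique global solution, and $\partial\Omega(t)$ is real-analytic for every $t$. The same holds with $C^\infty$ in place of real-analytic throughout.*

*Proof.* We first obtain (MR) for $(r,p)$ near $(2,2)$ by Meyers' interpolation argument [Me]. Let $\mu=\max(1,1-\eta)$. Define $\mathcal Kg=\mu z_t$, where $\mu z_t-\Delta z=\mathbb Pg$ and $z(0)=0$.

Testing with $z_t$ shows that $\mathcal K$ has norm at most $1$ on $L^2L^2$. It is also bounded on $L^{3/2}L^3$, uniformly in $T$. By the Riesz–Thorin theorem for mixed norms, its norm on $L^rL^p$ is at most $C^\vartheta$ when

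$$\tfrac1r=\tfrac12+\tfrac\vartheta6,\qquad\tfrac1p=\tfrac12-\tfrac\vartheta6 .$$

We have $|1-\rho/\mu|\le|\eta|/\mu<1$. Fix $\vartheta\in(0,1)$ so small that $p\le p_1$ and $C^\vartheta|\eta|/\mu<1$. Then fix $\varepsilon>0$ with $r<2/(1+\varepsilon)$.

The equation $L_\rho u=g$ splits into the heat equation for $\mathbb Qu$ and the following equation for $z=\mathbb Pu$:

$$\mu z_t-\Delta z=\mathbb P\big[(1-\rho/\mu)\,\mu z_t+g-\rho\,\mathbb Qu_t\big].$$

By the choice of $\vartheta$, this is a contraction problem for $\mu z_t$ in $L^rL^p$. So (MR) holds, and Sections 3 and 4 apply, with constants depending on $\eta$.

Next we choose the sliding flow. Near $\partial\Omega_0$, let $\theta$ be arclength along the boundary and $n$ the signed distance to it. The area element is $(1+\kappa(\theta)n)\,d\theta\,dn$, where $\kappa$ is the signed curvature. It equals $d\theta\,dJ$ with $J=n+\kappa n^2/2$. Take a smooth cutoff $\zeta$ with small support and $\zeta(0)=1$, and set

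$$\phi_s(\theta,J)=(\theta+s\zeta(J),J),$$

extended by the identity. This is the flow of a divergence-free field $X\in C_c^\infty$, and it preserves $\Omega_0$.

The coordinate map and $g_1,g_2$ extend holomorphically in $\theta$ to a strip, uniformly for $J$ near $\operatorname{supp}\zeta$. So the two curves in Lemma 5 are real-analytic. The proofs of Lemma 6 and of (12) use only bounded multilinear maps, integration in $s$, inversion of operators, and the analytic map $U$. Hence $s\mapsto u\circ\phi_s\in E_T$ is real-analytic near $0$.

It follows that, for every $x_0\in\partial\Omega_0$, the regular local parametrization $s\mapsto\psi(t,\phi_s(x_0))$ of $\partial\Omega(t)$ is real-analytic. The $C^\infty$ case is identical. ∎

## References

[An] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

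[DM1] R. Danchin, P. B. Mucha, *A Lagrangian approach for the incompressible Navier–Stokes equations with variable density*, Comm. Pure Appl. Math. 65 (2012).

[DM2] R. Danchin, P. B. Mucha, *Incompressible flows with piecewise constant density*, Arch. Ration. Mech. Anal. 207 (2013).

[DM3] R. Danchin, P. B. Mucha, *The incompressible Navier–Stokes equations in vacuum*, Comm. Pure Appl. Math. 72 (2019).

[DZ] R. Danchin, X. Zhang, *On the persistence of Hölder regular patches of density for the inhomogeneous Navier–Stokes equations*, J. Éc. polytech. Math. 4 (2017), 781–811.

[EM] D. Ebin, J. Marsden, *Groups of diffeomorphisms and the motion of an incompressible fluid*, Ann. of Math. 92 (1970).

[GG] F. Gancedo, E. García-Juárez, *Global regularity of 2D density patches for inhomogeneous Navier–Stokes*, Arch. Ration. Mech. Anal. 229 (2018); arXiv:1612.08665.

[HSWZ] T. Hao, F. Shao, D. Wei, Z. Zhang, *On the density patch problem for the 2-D inhomogeneous Navier–Stokes equations*, arXiv:2406.07984.

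[Li] P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1*, Oxford University Press, 1996.

[LL] X. Liao, Y. Liu, *Global regularity of three dimensional density patch for inhomogeneous incompressible viscous flow*, arXiv:1606.05395.

[LZ1] X. Liao, P. Zhang, *On the global regularity of the two-dimensional density patch for inhomogeneous incompressible viscous flow*, Arch. Ration. Mech. Anal. 220 (2016); arXiv:1503.04898.

[LZ2] X. Liao, P. Zhang, *Global regularities of two-dimensional density patch for inhomogeneous incompressible viscous flow with general density*, arXiv:1604.07922. See also Comm. Pure Appl. Math. 72 (2019) (low regularity case) and Anal. Theory Appl. 35 (2019), 163–191 (high regularity case).

[Me] N. G. Meyers, *An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations*, Ann. Scuola Norm. Sup. Pisa 17 (1963).

[PS1] J. Prüss, G. Simonett, *On the two-phase Navier–Stokes equations with surface tension*, arXiv:0908.3327.

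[PS2] J. Prüss, G. Simonett, *Moving Interfaces and Quasilinear Parabolic Evolution Equations*, Birkhäuser, 2016.

[ŠV] S. Škondrić, A. Violini, *On Lions' density patch problem at a critical level of regularity*, arXiv:2604.16017.

[Tr] H. Triebel, *Interpolation Theory, Function Spaces, Differential Operators*, North-Holland, 1978.
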